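# Chains in analytic order relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $\preceq$ is an analytic partial order, then either all chains of $\preceq$, definable or not, embed in one lexicographic power $2^\alpha$ with $\alpha<\omega_1$, or $\preceq$ contains one of three $\sigma$-compact orders: the lexicographic order on $2^{\mathbb Q}$, a certain order $\le_1$, or the reverse of $\le_1$. We also find three-element lists of obstructions to all chains being countable, and to all chains embedding in a given power $2^{\omega\xi}$. The order $\le_1$ alone accounts for chains of type $\omega_1$, and one such chain forces $\preceq$ to contain the whole tree $2^{<\omega_1}$. As an application, a single $\sigma$-compact graph decides whether an analytic graph has an uncountable clique.

Introduction
1. Preliminaries
2. Long chains in $\le_1$
3. The construction of a homomorphism
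4. The product argument
5. Monotone functions and large sets of intervals
6. Splitting systems
7. The three dichotomies
8. Analytic graphs and Borel extensions

References

## Introduction

An arbitrary partial order may have chains of any order type. For definable orders one expects restrictions, and in the linear case they are well understood. A Borel linear order has no subset of type $\omega_1$ (Harrington and Shelah [2]). It embeds in a lexicographic power $2^\alpha$ with $\alpha<\omega_1$ (Harrington, Marker and Shelah [1]), and it embeds in $2^{\omega\xi}$ unless it contains $2^{\omega\xi+1}$ (Louveau [8]).

> **Notation.** Let $\mathcal N=\omega^\omega$. For a quasi-order $\preceq$, we write $p\prec q$ if $p\preceq q$ and $q\not\preceq p$. An *analytic order* is a quasi-order on $\mathcal N$ such that both $\preceq$ and $\prec$ are analytic. This includes all Borel quasi-orders and all analytic partial orders.
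>
> A *chain* is any set linearly ordered by $\prec$. An *embedding* is a map, not necessarily definable, that preserves and reflects the order. An order $<$ on a Polish space *maps into* $\preceq$ if there is a continuous $F$ such that $x<y$ implies $F(x)\prec F(y)$. The reverse of $\omega_1$ is $\omega_1^*$.

Kanovei carried the embedding theorem over to partial orders. Let $\le_0$ compare eventually equal elements of $2^\omega$ by their last difference.

**Theorem 1** (Kanovei [3, 4]). *A Borel quasi-order $\preceq$ on $\mathcal N$ satisfies exactly one of the following:*

(I<sup>B</sup>) *there are $\alpha<\omega_1$ and a Borel order preserving map $\mathcal N\to2^\alpha$ that identifies only equivalent points;*

(II<sup>B</sup>) *there is a continuous injection $2^\omega\to\mathcal N$ that carries $\le_0$ into $\preceq$ and sends points that are not eventually equal to incomparable points.*

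The paper [4] extends this to analytic quasi-orders, and Raghavan and Xiao [10] have a related dichotomy for order dimension.

In case (I<sup>B</sup>) all chains embed in $2^\alpha$. Case (II<sup>B</sup>) says nothing about chains. The chains of $\le_0$ are countable, whereas eventual dominance has chains of type $\omega_1$. For antichains the picture is complete: by [1], a Borel order has a perfect antichain or is a countable union of Borel chains. The purpose of this paper is to find the corresponding obstructions for chains. Two examples are needed.

***Example 1.*** For a countable linear order $J$, order $2^J$ by putting $x<y$ if there is $j\in J$ such that $x$ and $y$ agree below $j$ and $x(j)<y(j)$. This is a $\sigma$-compact partial order, linear when $J$ is an ordinal. The order $2^{\mathbb Q}$ contains every $2^\alpha$ with $\alpha<\omega_1$, but has no chain of type $\omega_1$ or $\omega_1^*$. ⊣

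***Example 2.*** Define numbers $r_k<m_k$ by $m_0=1$ and $m_{k+1}=2m_k-r_k$, where the $r_k$ are chosen in *rounds*. Round $n$ consists of the levels $t_n\le k<t_{n+1}$, where $t_0=0$ and $t_{n+1}=t_n+m_{t_n}$. During this round $r_k$ runs through $0,1,\dots,m_{t_n}-1$. Define increasing maps $e_k^0,e_k^1:m_k\to m_{k+1}$ by

$$
e_k^0(i)=i,\qquad
e_k^1(i)=\begin{cases} i&\text{if } i<r_k,\\ i+m_k-r_k&\text{if } i\ge r_k.\end{cases}
$$

Thus $m_{k+1}$ is the union of two copies of $m_k$ that share the *root* $r_k=\{0,\dots,r_k-1\}$.

A digit $\varepsilon\in\{0,1\}$ *moves* $x\in\prod_k m_k$ *at* $k$ if $x(k+1)=e_k^\varepsilon(x(k))$. Let $K$ be the compact space of all $x$ that are moved by some digit at every $k$. Two points *part at* $k$ if no digit moves both at $k$. Put

$$
x\le_1y\iff x,y\text{ part only finitely often, and }x(k)\le y(k)\text{ for all large }k.
$$

This is a $\sigma$-compact partial order. The predecessors of each point form a countable chain, and there are chains of type $\omega_1$. The reverse order is $\ge_1$. ⊣

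**Theorem 2.** *An analytic order $\preceq$ satisfies exactly one of the following:*

(I) *there is $\alpha<\omega_1$ such that every chain of $\preceq$ embeds in $2^\alpha$;*

(II) *one of the orders $2^{\mathbb Q}$, $\le_1$, $\ge_1$ maps into $\preceq$.*

The bound can be determined level by level.

**Theorem 3.** *Let $\preceq$ be an analytic order and let $1\le\xi<\omega_1$.*

(a) *Either every chain is countable, or one of $2^\omega$, $\le_1$, $\ge_1$ maps into $\preceq$, but not both.*

(b) *Either every chain embeds in $2^{\omega\xi}$, or one of $2^{\omega\xi+1}$, $\le_1$, $\ge_1$ maps into $\preceq$, but not both.*

None of these lists can be shortened. The lexicographic orders contain neither $\omega_1$ nor $\omega_1^*$, and $\le_1$ contains neither $2^\omega$ nor $\omega_1^*$.

For $\le_1$ we also control incomparability, as in (II<sup>B</sup>). Adjoin to $K$ a formal least element $\bot$ with $\bot(k)=-1$, and let every $e_k^\varepsilon$ fix $-1$. Points $x,y\in K$ *branch at* $z\in K\cup\{\bot\}$ if $z<_1x$, $z<_1y$, and $x,y$ part at infinitely many $k$ with $r_k=z(k)+1$. They *branch* if they branch at some $z$.

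**Theorem 4.** *An analytic order $\preceq$ satisfies exactly one of the following:*

(I<sup>W</sup>) *there is no chain of type $\omega_1$;*

(II<sup>W</sup>) *there is a continuous injection $F:K\to\mathcal N$ such that $F(x)\prec F(y)$ whenever $x<_1y$, and $F(x),F(y)$ are incomparable whenever $x,y$ branch.*

*If $\preceq$ is $F_\sigma$, then $F$ can be chosen to be an embedding.*

Two consequences can be stated without the new orders. An *Aronszajn line* is an uncountable linear order that contains neither $\omega_1$, nor $\omega_1^*$, nor a copy of an uncountable set of reals.

**Corollary 5.** *If no chain of an analytic order is isomorphic to $\omega_1$, $\omega_1^*$ or an Aronszajn line, then all its chains embed in a single $2^\alpha$ with $\alpha<\omega_1$. The converse also holds.*

**Corollary 6.** *If an analytic order has a chain of type $\omega_1$, then every tree of height at most $\omega_1$ and size at most $2^{\aleph_0}$ embeds in it. In particular, $2^{<\omega_1}$ does.*

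***Example 3.*** The assumption on $\prec$ cannot be dropped. Following [4], put $p\preceq q$ if $q$ codes no ordinal, or if $p,q$ code ordinals $|p|\le|q|$. This analytic quasi-order has a chain of type $\omega_1$ and no incomparable points. So (I<sup>W</sup>) and (II<sup>W</sup>) both fail. ⊣

All results are theorems of ZFC. We make no definability claim for the embeddings of chains into $2^\alpha$. Beyond the $F_\sigma$ case, we do not prove that $F$ in Theorem 4 can be an embedding.

### *Applications for analytic graphs*

An analytic graph with an uncountable clique need not have a perfect clique; see Shelah [11] and Kubiś and Shelah [7]. There is nevertheless a canonical witness.

**Corollary 7.** *An analytic graph on $\mathcal N$ has an uncountable clique if and only if it admits a continuous injective homomorphism from the comparability graph of $\le_1$.*

**Corollary 8.** *An analytic partial order whose chains are all countable extends to a Borel partial order with the same property.*

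### *Organization of the proofs*

The part of the argument that concerns $\le_1$ starts from a theorem about arbitrary relations. For a tree $T$ on $\omega\times\omega\times\omega$, put $\mathrm p[T]=\{(p,q):\exists w\,(p,q,w)\in[T]\}$.

**Theorem 9.** *For $R=\mathrm p[T]$, the following are equivalent:*

(a) *there are distinct points $p_\alpha$, $\alpha<\omega_1$, such that $p_\alpha\,R\,p_\beta$ whenever $\alpha<\beta$;*

(b) *there is a continuous injection $F:K\to\mathcal N$ such that $F(x)\,R\,F(y)$ whenever $x<_1y$.*

*Moreover, the set of trees $T$ with this property is analytic.*

The maps $e_k^\varepsilon$ are those of Velleman's $(\omega,1)$-morasses [14] and Todorcevic's construction schemes [13]. The existence of an $\omega_1$-chain in $K$ is a form of their existence theorems. The absoluteness of (a) is known from Keisler's completeness theorem [6], and our proof uses his quantifier. The new point in Theorem 9 is that one fixed relation is minimal.

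The cycle argument in Section 4 goes back to [1, 2] and appears as the "rectangle" in [4, Section 4]. Measuring a set of pairs by the monotone functions that separate them is the method of [1, 8]; here we apply it to chains with no definability. Theorem 3(a) may be compared with Moore's five-element basis for uncountable linear orders under PFA [9].

Sections 1 and 2 establish the properties of the examples. Section 3 proves Theorem 9, and Section 4 proves Theorem 4. Sections 5 and 6 treat chains that contain neither $\omega_1$ nor $\omega_1^*$. The remaining statements are proved in Sections 7 and 8.

## 1. Preliminaries

### 1.1. Lexicographic powers

The following facts are classical. We recall the proofs.

**Lemma 10.** *Let $\alpha<\omega_1$.*

(a) *$2^{\alpha+1}$ does not embed in $2^\alpha$.*

(b) *Every uncountable $X\subseteq2^\alpha$ has an uncountable subset that embeds in $\mathbb R$. Hence $2^\alpha$ contains no copy of $\omega_1$, $\omega_1^*$ or an Aronszajn line.*

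(c) *$2^{\mathbb Q}$ contains $2^\alpha$ and an Aronszajn line, but no chain of type $\omega_1$ or $\omega_1^*$.*

*Proof.* (a) Suppose that $f$ is an embedding. Choose $x\in2^\alpha$ digit by digit so that, for each $\gamma\le\alpha$, the images of all extensions of $x{\restriction}\gamma$ agree below $\gamma$. At a successor step, the $\gamma$-th digit of the image is non-decreasing on these extensions, so it is constant on one of their two halves. In the end $x^\frown0$ and $x^\frown1$ have the same image, a contradiction.

(b) Let $\beta$ be least such that $\{x{\restriction}\beta:x\in X\}$ is uncountable. Choose an uncountable $X'\subseteq X$ whose members have distinct restrictions to $\beta$. The countably many shorter restrictions determine countably many cuts, which separate any two points of $X'$. A weighted sum of the indicator functions of these cuts embeds $X'$ in $\mathbb R$.

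(c) To embed $2^\alpha$, embed $\alpha$ in $\mathbb Q$ and pad with zeros.

Suppose that $(x_\beta)_{\beta<\omega_1}$ is increasing, and let $q(\beta,\gamma)$ be the place of first difference. For $\beta<\gamma<\delta$ we have
$$q(\beta,\delta)=\min\{q(\beta,\gamma),q(\gamma,\delta)\}.$$
Monotone $\omega_1$-sequences of rationals are eventually constant. Hence $q(\beta,\cdot)$ has an eventual value $q_\beta$, and the non-decreasing sequence $(q_\beta)$ has an eventual value $q$. Then $x_\beta(q)=0$ for all large $\beta$ and $x_\gamma(q)=1$ for all large $\gamma$, which is absurd. Interchanging $0$ and $1$ rules out $\omega_1^*$.

Finally, take the classical Aronszajn tree of well-ordered subsets of $\mathbb Q$ under end extension (see [12]). Its nodes form an uncountable chain in $2^{\mathbb Q}$. A countable set $D$ of nodes lies below some level $\beta$, and the position of a higher node relative to $D$ depends only on its predecessor on level $\beta$. So only countably many cuts of $D$ are realized, and the chain contains no copy of an uncountable set of reals. □

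### 1.2. The order $\le_1$

Every natural number occurs infinitely often among the $r_k$. Each $j<m_{k+1}$ has a unique *parent*, that is, a unique $i<m_k$ such that $j=e_k^\varepsilon(i)$ for some $\varepsilon$. Hence $x(k)$ determines $x{\restriction}k$ for $x\in K$.

Write $x\le^ky$ if $x(k)\le y(k)$ and $x,y$ do not part at any $l\ge k$. Write $x<^ky$ if in addition $x(k)<y(k)$. The relations $\le^k$ are closed and increase with $k$. Their union is $\le_1$.

**Lemma 11.**

(a) *If $x\le^ky$ and $l\ge k$, then every digit that moves $y$ at $l$ also moves $x$ at $l$.*

(b) *$\le_1$ is a partial order in which the predecessors of each point form a countable chain. Two points are incomparable if and only if they part infinitely often.*

(c) *If $x,y$ branch at $z$, and $x\le_1x'$ and $y\le_1y'$, then $x',y'$ branch at $z$.*

*Proof.* (a) We have $x(l)\le y(l)$. If $y(l)<r_l$, both digits move $x$. Otherwise just one digit moves $y$, and it must move $x$ because the points do not part.

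(b) By (a), each $\le^k$ is transitive. Antisymmetry follows from the uniqueness of parents. Once two points stop parting, the order between their values never changes; this gives the last assertion. By (a), a point $x\le^ky$ is determined by $x(k)$, and two such points do not part from level $k$ on.

(c) If $x,y$ part at a large level, then so do $x',y'$, by (a). □

## 2. Long chains in $\le_1$

A point $y$ *rests in round* $n$ if $y(k)$ is constant for $t_n\le k\le t_{n+1}$. Let $K^*$ be the set of points that rest in infinitely many rounds. It contains the constant zero sequence.

**Lemma 12.**

(a) *Above every $z\in K^*$ there are continuum many points of $K^*$ that pairwise branch at $z$.*

(b) *Every nonempty countable chain in $K^*$ has a strict upper bound in $K^*$.*

*Proof.* Let $y\in K^*$. We construct points $w$ above $y$ using three observations.

*Starting.* Choose a round $n$ in which $y$ rests. Let $w$ agree with $y$ up to level $t_n$, and move $w$ by the digit $1$ there. Since $r_{t_n}=0$, we obtain $w(t_n+1)>y(t_n+1)$.

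*Following.* Say that $w$ *follows* $y$ at a level if it is moved by the least digit that moves $y$. This keeps $w$ above $y$. If $w$ follows $y$ throughout a round in which $y$ rests, then $w$ rests too.

*Free levels.* Any later round $n'$ in which $y$ rests contains a level $k$ with $r_k=y(k)+1$, because $y(t_{n'})<w(t_{n'})<m_{t_{n'}}$. At this level both digits move $y$, while $w(k)\ge r_k$. So either digit may be used for $w$.

(a) Start above $z$, and list the later rounds in which $z$ rests as $n_0<n_1<\cdots$. For $a\in2^\omega$, let $w_a$ follow $z$, except that it is moved by $a(j)$ at the free level of round $n_{2j}$. Then $w_a$ rests in the rounds $n_{2j+1}$. If $a$ and $b$ differ infinitely often, then $w_a$ and $w_b$ branch at $z$.

(b) Let $y_0\le_1y_1\le_1\cdots$ be cofinal in the chain. Start above $y_0$. Suppose that $w$ has been defined up to a level $k_j$, with $w(k_j)>y_j(k_j)$. Choose $k^*\ge k_j$ such that $y_j\le^{k^*}y_{j+1}$, and choose two rounds $n<n'$ after $k^*$ in which $y_{j+1}$ rests. By Lemma 11(a), $y_j$ rests in them too.

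Let $w$ follow $y_j$ up to the level $k$ of round $n'$ with $r_k=y_j(k)+1$, and move $w$ by $1$ there. Then
$$w(k+1)\ge m_k>y_{j+1}(k+1).$$
Put $k_{j+1}=k+1$. Note that $w$ has rested in round $n$.

By Lemma 11(a), every digit used from level $k_j$ on moves $y_j$. Hence $y_j<^{k_j}w$ for all $j$, and $w\in K^*$. □

**Corollary 13.** *Let $\mathbb T$ be the tree of all sequences of reals of countable ordinal length. There is a map $\pi:\mathbb T\to K$ such that $\pi(s)<_1\pi(t)$ whenever $s\subsetneq t$, and $\pi(s),\pi(t)$ branch whenever $s,t$ are incomparable. In particular, $\le_1$ has a chain of type $\omega_1$.*

*Proof.* Define $\pi$ with values in $K^*$ by recursion on length. Use Lemma 12(a) for the immediate successors of a node, and Lemma 12(b) at limit lengths. Incomparable nodes extend distinct immediate successors of one node, so their images branch by Lemma 11(c). □

## 3. The construction of a homomorphism

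We prove Theorem 9. Corollary 13 gives (b) ⇒ (a).

### 3.1. Schemes

A *$T$-scheme* consists of numbers $l_0<l_1<\cdots$ and strings $s_i^k,u_{ij}^k\in\omega^{l_k}$, for $i<m_k$ and for $i<j<m_k$ respectively, such that:

1. for each $k$ the strings $s_i^k$ are distinct, and $(s_i^k,s_j^k,u_{ij}^k)\in T$;
2. if $e$ is $e_k^0$ or $e_k^1$, then $s_i^k\subset s_{e(i)}^{k+1}$ and $u_{ij}^k\subset u_{e(i)e(j)}^{k+1}$.

The set of trees that have a scheme is analytic. Given a scheme, put $F(x)=\bigcup_ks_{x(k)}^k$. This is a continuous injection. If $x<^ky$, then $\bigcup_{l\ge k}u_{x(l)y(l)}^l$ witnesses $F(x)\,R\,F(y)$. It therefore suffices to derive a scheme from (a).

### 3.2. Large sets of tuples

Let $Q\alpha$ mean "for uncountably many $\alpha<\omega_1$". Call $A\subseteq\omega_1^m$ *large* if
$$Q\alpha_0\cdots Q\alpha_{m-1}\;(\alpha_0,\dots,\alpha_{m-1})\in A.$$
If a countable union is large, then one of its terms is large. The increasing tuples in a large set form a large set.

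If $A\subseteq\omega_1^{m_k}$ is large, then so is
$$A^+=\{\gamma\in\omega_1^{m_{k+1}}:\gamma\circ e_k^0\in A\text{ and }\gamma\circ e_k^1\in A\}.$$
Indeed, write tuples in $A$ as $\vec\rho\,{}^\frown\vec\alpha$, with $\vec\rho$ of length $r_k$. For any $\vec\rho$ such that $Q\vec\alpha\,(\vec\rho\,{}^\frown\vec\alpha\in A)$, we also have
$$Q\vec\alpha\,Q\vec\beta\;\bigl(\vec\rho\,{}^\frown\vec\alpha\in A\text{ and }\vec\rho\,{}^\frown\vec\beta\in A\bigr).$$

Now assume (a), and choose $w_{\alpha\beta}$ with $(p_\alpha,p_\beta,w_{\alpha\beta})\in[T]$ for $\alpha<\beta$. We define large sets $A_k$ of increasing $m_k$-tuples, with $A_{k+1}\subseteq A_k^+$.

At stage $k$, start with the increasing tuples in $A_{k-1}^+$, or with all of $\omega_1$ if $k=0$. To each tuple $\gamma$ assign a number $l$, larger than the previous $l_j$, such that the strings $p_{\gamma_i}{\restriction}l$ are distinct. Record $l$, these strings, and the strings $w_{\gamma_i\gamma_j}{\restriction}l$. There are only countably many records, so one of them is constant on a large set $A_k$.

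This record supplies $l_k$, $s_i^k$ and $u_{ij}^k$. Condition 1 is immediate, and condition 2 follows from $A_{k+1}\subseteq A_k^+$.

□ (*Theorem 9*)

## 4. The product argument

In this section $\preceq$ is a quasi-order on $K$, analytic as a set of pairs, such that $x<_1y$ implies $x\prec y$. We find a copy of $K$ on which branching points are $\preceq$-incomparable.

### 4.1. Pairs of words

A *word on* $[k,l)$ is a function $u:[k,l)\to\{0,1\}$. For finite $l$, put
$$e_u=e_{l-1}^{u(l-1)}\circ\cdots\circ e_k^{u(k)}.$$
For a word $\alpha$ on $[k,\omega)$ and $i<m_k$, let $\alpha\cdot i$ be the point of $K$ that has value $i$ at $k$ and is moved by $\alpha(l)$ at each $l\ge k$. Then $i<j$ implies $\alpha\cdot i<_1\alpha\cdot j$. Also $(u\alpha)\cdot i=\alpha\cdot e_u(i)$.

Let $-1\le p<m_k$. A pair $(u,v)$ of words on the same finite interval $[k,l)$ is a *$p$-pair* if $e_u(p)=e_v(p)$. Since parents are unique, initial segments of $p$-pairs are $p$-pairs. At a level where $u$ and $v$ differ, the common image of $p$ must be smaller than the root size. Hence $e_u$ and $e_v$ agree at all $i\le p$.

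Let $P_{k,p}$ be the compact space of pairs of words on $[k,\omega)$ all of whose finite initial segments are $p$-pairs. A $p$-pair $(u,v)$ on $[k,l)$ determines a nonempty basic open set $[u,v]$. Erasing $(u,v)$ is a homeomorphism of $[u,v]$ onto $P_{l,e_u(p)}$.

We shall use the following fact twice.

(∗) *There is a $p$-pair $(u,v)$ starting at level $k$ such that $e_u(j)=j$ for all $j<m_k$, and $e_v(i)\ge m_k$ whenever $p<i<m_k$.*

To see this, choose $l\ge k$ with $r_l=p+1$. Let $u$ and $v$ be zero on $[k,l]$, except that $v(l)=1$.

### 4.2. Key lemma

**Lemma 14.** *If $p<i,j<m_k$, then*
$$Z=\{(\alpha,\beta)\in P_{k,p}:\alpha\cdot i\preceq\beta\cdot j\}$$
*is meager in $P_{k,p}$.*

*Proof.* The set $Z$ is analytic. If it is not meager, it is comeager in a basic open set. Erasing the corresponding pair of words, and replacing $k,p,i,j$ accordingly, we may assume that $Z$ is comeager in $P_{k,p}$.

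Take $(u,v)$ as in (∗), on an interval $[k,l)$, and put $i^*=e_v(i)$. Then $i^*>j$. Since $Z$ is comeager in $[v,u]$, comeager many $(\alpha,\beta)\in P_{l,p}$ satisfy $\alpha\cdot i^*\preceq\beta\cdot j$.

Interchanging the coordinates is a homeomorphism of $P_{l,p}$. So some pair satisfies both this relation and $\beta\cdot i^*\preceq\alpha\cdot j$. Then
$$
\alpha\cdot i^*\ \preceq\ \beta\cdot j\ \prec\ \beta\cdot i^*\ \preceq\ \alpha\cdot j\ \prec\ \alpha\cdot i^*,
$$
a contradiction. □

### 4.3. The construction of an embedding

**Proposition 15.** *There is a continuous injection $G:K\to K$ such that $x<_1y$ implies $G(x)<_1G(y)$, and $G(x)\not\preceq G(y)$ whenever $x,y$ branch. If $\preceq$ is $F_\sigma$, we can have $G(x)\not\preceq G(y)$ whenever $x,y$ part infinitely often.*

*Proof.* For $p<i,j<m_k$, use Lemma 14 to fix d, decreasing in $n$, dense open sets $U^n_{k,p,i,j}\subseteq P_{k,p}$ whose intersection misses the corresponding set $Z$. In the $F_\sigma$ case, also write $\preceq$ as an increasing union of closed sets $S_n$.

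We define levels $k_n$, increasing maps $\iota_n:m_n\to m_{k_n}$, and words $w_n^0,w_n^1$ on $[k_n,k_{n+1})$. Start with $k_0=0$ and $\iota_0$ the identity. Put $\iota_n(-1)=-1$ and $p_n=\iota_n(r_n-1)$. The requirements are as follows.

1. $(w_n^0,w_n^1)$ is a $p_n$-pair, and $e_{w_n^\varepsilon}\circ\iota_n=\iota_{n+1}\circ e_n^\varepsilon$ for $\varepsilon=0,1$.

2. Suppose that $k\le k_n$, that $p<i,j<m_k$, and that $(u,v)$ is a $p$-pair on $[k,k_n)$ with $e_u(p)=p_n$. Then, for $\varepsilon=0,1$,
$$[uw_n^\varepsilon,\;vw_n^{1-\varepsilon}]\subseteq U^n_{k,p,i,j}.$$

3. In the $F_\sigma$ case: if $p_n<i,j<m_{k_n}$ and $\varepsilon\in\{0,1\}$, then $S_n$ contains no pair $(x,y)$ with $x(k_{n+1})=e_{w_n^\varepsilon}(i)$ and $y(k_{n+1})=e_{w_n^{1-\varepsilon}}(j)$.

**Construction.** At stage $n$ there are finitely many instances of requirements 2 and 3. Starting with the empty $p_n$-pair, meet them one after another by extending the pair. For 2 this is possible by density. For 3, Lemma 14 gives an infinite extension whose associated pair of points is outside $S_n$; since $S_n$ is closed, a finite extension suffices. An instance that has been met remains met.

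Finish by appending a pair of type (∗) for the current image of $p_n$. Then $e_{w_n^0}$ and $e_{w_n^1}$ agree up to $p_n$, and
$$e_{w_n^0}(j)<e_{w_n^1}(i)\quad\text{whenever }p_n<i,j<m_{k_n}.$$
Consequently the equations in requirement 1 define an increasing map $\iota_{n+1}$.

**Verification.** Define $G(x)\in K$ by $G(x)(k_n)=\iota_n(x(n))$ for all $n$. By requirement 1, this is a continuous injection, and it preserves $<_1$.

Suppose that $x,y$ branch at $z$. Choose $N$ such that $z<^Nx$ and $z<^Ny$; if $z=\bot$, take $N=0$. Put
$$k=k_N,\qquad p=\iota_N(z(N)),\qquad i=\iota_N(x(N)),\qquad j=\iota_N(y(N)).$$
For $n\ge N$, choose digits $\varepsilon_n$ and $\delta_n$ that move $x$ and $y$ respectively. Let $\alpha$ and $\beta$ be the concatenations of the words $w_n^{\varepsilon_n}$ and $w_n^{\delta_n}$. Then $G(x)=\alpha\cdot i$ and $G(y)=\beta\cdot j$.

Both digits move $z$, by Lemma 11(a). Hence $(\alpha,\beta)\in P_{k,p}$, and the common image of $p$ at level $k_n$ is $\iota_n(z(n))$. For infinitely many $n$ we have $\delta_n=1-\varepsilon_n$ and $z(n)=r_n-1$. For these $n$, requirement 2 gives $(\alpha,\beta)\in U^n_{k,p,i,j}$. Thus $G(x)\not\preceq G(y)$.

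In the $F_\sigma$ case, requirement 3 gives $(G(x),G(y))\notin S_n$ whenever $x,y$ part at $n$. This proves the last assertion. □

*Proof of Theorem 4.* The alternatives are incompatible by Corollary 13.

Suppose that there is a chain of type $\omega_1$. Theorem 9, applied to $\prec$, gives a continuous injection $F_0$ that carries $<_1$ into $\prec$. Apply Proposition 15 to the pullback of $\preceq$ under $F_0$, and put $F=F_0\circ G$. Since branching is symmetric, $F$ satisfies (II<sup>W</sup>). If $\preceq$ is $F_\sigma$, so is its pullback, and $F$ is an embedding by Lemma 11(b). □

*Proof of Corollary 6.* By Corollary 13 and Theorem 4, $F\circ\pi$ embeds $\mathbb T$. Any tree as in the corollary embeds in $\mathbb T$: label its nodes by distinct reals, and send each node to the sequence of labels up to and including its own. □

## 5. Monotone functions and large sets of intervals

In this section $L$ is a linear order that contains neither $\omega_1$ nor $\omega_1^*$. Thus every subset of $L$ has countable cofinality and coinitiality.

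An *interval* is a pair $(a,b)$ with $a\prec b$ in $L$. For a set $B$ of intervals and a convex set $C$, let $B|C$ consist of the members of $B$ with both endpoints in $C$.

For $\tau<\omega_1$, order $[0,1]^\tau$ lexicographically. Call $B$ *$\tau$-small* if there is a non-decreasing $h:L\to[0,1]^\tau$ such that $h(a)\ne h(b)$ for all $(a,b)\in B$. Otherwise call $B$ *$\tau$-large*.

Only the empty set is $0$-small, and a $\tau$-small set is $\tau'$-small for all $\tau'\ge\tau$. A non-decreasing map on a convex subset extends to $L$. So largeness may be computed in any convex set that contains the intervals concerned.

**Lemma 16.** *A countable union of $\tau$-small sets is $\tau$-small.*

*Proof.* Given witnesses $h_n$, put $h=\sum_n2^{-n-1}h_n$ coordinatewise. Let $a\prec b$, and suppose that some $h_n$ separates $a$ from $b$. Let $\zeta$ be the least coordinate at which this happens for any $n$. Then $h_n(a)(\zeta)\le h_n(b)(\zeta)$ for all $n$, with at least one strict inequality. Hence $h(a)<h(b)$. □

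**Lemma 17.** *Let $\tau\ge1$ and let $B$ be $(\sigma+\tau)$-large. Let $B'$ be the set of intervals $(a,b)$ for which there is $s$, with $a\prec s\prec b$, such that both $B|[a,s)$ and $B|(s,b]$ are $\tau$-large. Then $B'$ is $\sigma$-large.*

*Proof.* We first show that if $C$ is convex and $B'|C$ is empty, then $B|C$ is $\tau$-small.

For $s\in C$, let $C_{<s}$ and $C_{>s}$ be the parts of $C$ on either side of $s$. The sets $B|C_{<s}$ and $B|C_{>s}$ cannot both be $\tau$-large. Otherwise, Lemma 16 and countable cofinality and coinitiality would give $a,b\in C$ with $(a,b)\in B'$.

Let $C_0$ be the initial segment of those $s\in C$ for which $B|C_{<s}$ is $\tau$-small, and let $C_1=C\setminus C_0$. Choose a countable cofinal set $S_0\subseteq C_0$ and a countable coinitial set $S_1\subseteq C_1$. Every $(a,b)\in B|C$ belongs to one of the following countably many sets:

- $B|C_{<s}$, for $s\in S_0$;
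- $B|C_{>s}$, for $s\in S_1$;
- the set of intervals with $a\preceq s\preceq b$, for $s\in S_0\cup S_1$;
- the set of intervals with $a\in C_0$ and $b\in C_1$.

Sets of the first two kinds are $\tau$-small. Those of the last two kinds are $1$-small, as witnessed by maps with at most three values. So $B|C$ is $\tau$-small.

Now suppose that $h$ witnesses that $B'$ is $\sigma$-small. Each fiber $C$ of $h$ is convex, and $B'|C$ is empty. Choose a witness $g_C$ that $B|C$ is $\tau$-small. The map that sends $x\in C$ to $h(x)^\frown g_C(x)$ then witnesses that $B$ is $(\sigma+\tau)$-small, a contradiction. □

## 6. Splitting systems

Fix an analytic order $\preceq$ with no chain of type $\omega_1$ or $\omega_1^*$. Write ${\prec}=\mathrm p[T]$. For $p\prec q$, choose $w(p,q)$ such that $(p,q,w(p,q))\in[T]$.

### 6.1. Systems and diagrams

We define *systems of depth $n$ and shape $(\tau_0,\dots,\tau_n)$* in a chain $L$ by recursion. A system of shape $(\tau_0)$ is a $\tau_0$-large set of intervals. For $n\ge1$, a system consists of a $\tau_0$-large *top set* $B$ of intervals and, for each $I=(a,b)\in B$, the following data:

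- a *separator* $s_I\in L$ with $a\prec s_I\prec b$;
- systems $\Sigma_I^0$ and $\Sigma_I^1$ of shape $(\tau_1,\dots,\tau_n)$, lying in $[a,s_I)$ and $(s_I,b]$ respectively.

A system of depth $0$ is its own top set. Decreasing the entries of the shape of a system gives another shape of the same system.

A *thread* is a sequence
$$I_0,\eta_0,I_1,\eta_1,\dots,\eta_{n-1},I_n,$$
where $I_0$ belongs to the top set, $\eta_0\in\{0,1\}$, and the remainder is a thread of $\Sigma_{I_0}^{\eta_0}$. Its *address* is $\eta\in2^n$.

Write $I_n=(a,b)$ and $s_i=s_{I_i}$ for $i<n$. If $\eta_i=0$, then $b\prec s_i$, and we put $w_i=w(b,s_i)$. If $\eta_i=1$, then $s_i\prec a$, and we put $w_i=w(s_i,a)$. The *trace* of the thread is the list of restrictions to $n$ of
$$a,\quad b,\quad w(a,b),\quad s_i,\quad w_i\qquad(i<n).$$

A system is *uniform* if the trace of a thread depends only on its address. The resulting function on $2^n$ is its *diagram*. There are only countably many diagrams. In a uniform system, $s_i{\restriction}n$ depends only on $\eta{\restriction}i$, because a thread can be continued from $I_i$ with any remaining digits.

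A diagram $D'$ of depth $n+1$ *refines $D$ at* $d\le n$ if the following holds for each $\eta\in2^{n+1}$. Erasing $s_d,w_d$ from $D'(\eta)$ and shortening the remaining strings to length $n$ gives $D(\eta^-)$, where $\eta^-$ is $\eta$ with its $d$-th digit erased.

**Lemma 18.** *Suppose that a uniform system in $L$ has diagram $D$ and shape $(\tau_0,\dots,\tau_n)$. Suppose that $\tau_d=\sigma+\tau$ with $\tau\ge1$. Then there is a uniform system in $L$ of shape*
$$(\tau_0,\dots,\tau_{d-1},\sigma,\tau,\tau_{d+1},\dots,\tau_n)$$
*whose diagram refines $D$ at $d$.*

*Proof.* Consider each system $\Sigma$ that occurs at depth $d$ in the given one, and let $B$ be its top set. Apply Lemma 17 inside the convex set allotted to $\Sigma$.

Replace $\Sigma$ by a system with top set $B'$, using the separators given by that lemma. Under $(a,b)\in B'$ with separator $s$, place the restrictions of $\Sigma$ to the top sets $B|[a,s)$ and $B|(s,b]$. The resulting system has the required shape. Erasing $I_d,\eta_d$ from any of its threads gives a thread of the old system.

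It remains to make the new system uniform. We show by induction on depth that any coloring of the threads of a system by countably many colors depends only on the address, after the sets of intervals are shrunk without changing the shape.

For depth $0$ this is Lemma 16. At greater depth, first shrink $\Sigma_I^0$ and $\Sigma_I^1$ for each $I$ in the top set. This assigns to $I$ a function from addresses to colors. There are countably many such functions, so by Lemma 16 one of them is constant on a $\tau_0$-large subset of the top set.

Apply this to the coloring by traces. □

### 6.2. Passing to the limit

Let $J=\{j_0,j_1,\dots\}$ be a countably infinite linear order. Put $J_n=\{j_0,\dots,j_{n-1}\}$, and let $d_n$ be the number of elements of $J_n$ below $j_n$. Write $J+1$ for $J$ with a last element added.

**Lemma 19.** *Suppose that $D_n$, $n<\omega$, are diagrams of uniform systems of depth $n$, possibly in different chains, and that $D_{n+1}$ refines $D_n$ at $d_n$. Then $2^{J+1}$ maps into $\preceq$.*

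*Proof.* For $x\in2^J$, read $x{\restriction}J_n$ as an address, using the order of $J$. By refinement, the entries of the traces $D_n(x{\restriction}J_n)$ converge to reals
$$a(x),\quad b(x),\quad w(x),\quad s_j(x),\quad w_j(x)\qquad(j\in J),$$
which depend continuously on $x$. Moreover, $s_j(x)$ depends only on the values of $x$ below $j$.

Since $[T]$ is closed, the limiting witnesses give:

- $a(x)\prec b(x)$;
- $b(x)\prec s_j(x)$ if $x(j)=0$;
- $s_j(x)\prec a(x)$ if $x(j)=1$.

If $x<y$ have their first difference at $j$, then
$$b(x)\prec s_j(x)=s_j(y)\prec a(y).$$
So the map sending $x^\frown0$ to $a(x)$ and $x^\frown1$ to $b(x)$ is as required. □

## 7. The three dichotomies

In Theorems 2 and 3 the alternatives are incompatible, by Lemma 10 and Corollary 13. If $\preceq$ has a chain of type $\omega_1$ or $\omega_1^*$, then Theorem 4, applied to $\preceq$ or to its reverse, shows that $\le_1$ or $\ge_1$ maps into $\preceq$. We may therefore keep the assumptions and notation of Section 6.

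### 7.1. Uncountable chains: Theorem 3(a)

Let $L$ be an uncountable chain. Every uncountable $X\subseteq L$ has a point with uncountably many elements of $X$ on each side. Indeed, the points with only countably many predecessors in $X$ form a set of countable cofinality, and hence a countable set. The same holds for successors.

We can therefore choose uncountable sets $X_\eta\subseteq L$ and points $s_\eta\in L$, for $\eta\in2^{<\omega}$, so that $X_{\eta0}$ and $X_{\eta1}$ are subsets of $X_\eta$ lying respectively below and above $s_\eta$. At each step we also shrink the sets. For $\eta\in2^n$, we require that the restrictions to $n$ of $p$, and of the witnesses comparing $p$ with $s_{\eta\restriction i}$ for $i<n$, are constant as $p$ ranges over $X_\eta$.

The restrictions of $p$ define a continuous map $F:2^\omega\to\mathcal N$. If $x$ extends $\eta0$ and $y$ extends $\eta1$, the limiting witnesses give $F(x)\prec s_\eta\prec F(y)$. □

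### 7.2. A given bound: Theorem 3(b)

Suppose that a chain $L$ does not embed in $2^{\omega\xi}$. Since $[0,1]$ embeds in $2^\omega$, the chain does not embed in $[0,1]^\xi$. Hence the set of all its intervals is a system of shape $(\xi)$. It is uniform, because traces at depth $0$ have length $0$.

Let $J=\omega\xi$, and call $\{\omega\zeta+m:m<\omega\}$ the *$\zeta$-th block*. Enumerate $J$ so that each block is listed in increasing order.

We construct uniform systems of depth $n$ in $L$ with the following property. If the elements of $J_n$, in increasing order, lie in the blocks $\zeta_0\le\dots\le\zeta_{n-1}$, and $\zeta_n=\xi$, then the shape satisfies
$$\tau_0+\dots+\tau_i=\zeta_i\qquad(i\le n).$$

Let $j_n$ lie in block $\zeta$, and put $d=d_n$ and $\zeta_{-1}=0$. By the choice of the enumeration, $\zeta_{d-1}\le\zeta<\zeta_d$. Write $\zeta=\zeta_{d-1}+\sigma$ and $\zeta_d=\zeta+\tau$. Then $\tau\ge1$ and $\tau_d=\sigma+\tau$, so Lemma 18 gives the next system.

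By Lemma 19, $2^{\omega\xi+1}$ maps into $\preceq$. □

### 7.3. No bound: Theorem 2

Suppose that (I) fails. Call a diagram *persistent* if, for every $\xi<\omega_1$, it is the diagram of a uniform system of shape $(\xi,\dots,\xi)$ in some chain. As in Subsection 7.2, the diagram of depth $0$ is persistent.

We claim that a persistent diagram $D$ of depth $n$ has a persistent refinement at each $d\le n$. For $\xi\ge1$, realize $D$ by a system of shape $(\xi+\xi,\dots,\xi+\xi)$. Lemma 18 gives a refinement of $D$ at $d$ that is realized with shape $(\xi,\dots,\xi)$. There are only countably many diagrams, so one refinement occurs for uncountably many $\xi$. It is persistent.

Now enumerate $J=\mathbb Q$ and choose successive persistent refinements at the positions $d_n$. By Lemma 19, $2^{\mathbb Q+1}$ maps into $\preceq$, and hence so does $2^{\mathbb Q}$. □

Corollary 5 follows from Theorem 2, Lemma 10 and Corollary 13.

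### 7.4. The linear case

Theorems 2 and 3(b) contain the embedding theorems of [1, 8], apart from the definability of the embeddings. To see this, suppose that any two points are $\preceq$-comparable. Theorem 4 and Corollary 6 exclude $\le_1$ and $\ge_1$. It remains to exclude $2^{\mathbb Q}$.

Suppose that $F$ maps $2^{\mathbb Q}$ into $\preceq$. The set $\{(x,y):F(x)\preceq F(y)\}$ is nonmeager, so it is comeager in a box determined by finitely many coordinates. Choose $q\in\mathbb Q$ below these coordinates. Write points as triples consisting of the part below $q$, the digit at $q$, and the part above $q$.

By Baire category there are $\alpha,\beta,\gamma,\delta$ such that
$$F(\alpha,1,\gamma)\preceq F(\beta,0,\delta)\quad\text{and}\quad F(\beta,1,\gamma)\preceq F(\alpha,0,\delta).$$
But $F(\beta,0,\delta)\prec F(\beta,1,\gamma)$ and $F(\alpha,0,\delta)\prec F(\alpha,1,\gamma)$. These four relations form an impossible cycle.

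## 8. Analytic graphs and Borel extensions

Corollary 7 is Theorem 9 for symmetric relations, together with Lemma 11(b) and Corollary 13.

For Corollary 8 we use two known results.

- *The first reflection theorem* [5, §35.C]. If a property of sets is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$, then every analytic set with this property has a Borel superset with this property.
- *Reflection for quasi-orders* [4, Subsection 7.2]. If an analytic quasi-order is contained in a Borel set $B\subseteq\mathcal N^2$, then it is contained in a Borel quasi-order that is a subset of $B$.

Let $\preceq$ be an analytic partial order whose chains are all countable. By the last assertion of Theorem 9, the property "$A\cup A^{-1}$ has no uncountable clique" is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. So it holds for some Borel set $B$ containing $\preceq$.

Separate $\prec$ from its inverse by a Borel set $C$. Let $C'$ be the union of $C\setminus C^{-1}$ and the diagonal. Then $C'$ is an antisymmetric Borel superset of $\preceq$. Any Borel quasi-order between $\preceq$ and $B\cap C'$ is therefore a partial order whose chains are all countable.

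□ (*Corollary 8*)

## References

[1] L. Harrington, D. Marker, S. Shelah. Borel orderings. *Trans. Amer. Math. Soc.* 1988, 310, pp. 293–302.

[2] L. Harrington, S. Shelah. Counting equivalence classes for co-$\kappa$-Souslin equivalence relations. In *Logic Colloquium '80*, North-Holland, 1982, pp. 147–152.

[3] V. Kanovei. When a partial Borel order is linearizable. *Fund. Math.* 1998, 155, pp. 301–309.

[4] V. Kanovei. Linearization of analytic order relations. 1997, arXiv:math/9706204.

[5] A. S. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.

[6] H. J. Keisler. Logic with the quantifier "there exist uncountably many". *Ann. Math. Logic* 1970, 1, pp. 1–93.

[7] W. Kubiś, S. Shelah. Analytic colorings. *Ann. Pure Appl. Logic* 2003, 121, pp. 145–161.

[8] A. Louveau. Two results on Borel orders. *J. Symbolic Logic* 1989, 54, pp. 865–874.

[9] J. T. Moore. A five element basis for the uncountable linear orders. *Ann. Math.* 2006, 163, pp. 669–688.

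[10] D. Raghavan, M. Xiao. Borel order dimension. 2024, arXiv:2409.06516.

[11] S. Shelah. Borel sets with large squares. *Fund. Math.* 1999, 159, pp. 1–50.

[12] S. Todorcevic. Trees and linearly ordered sets. In *Handbook of Set-Theoretic Topology*, North-Holland, 1984, pp. 235–293.

[13] S. Todorcevic. A construction scheme for non-separable structures. *Adv. Math.* 2017, 313, pp. 564–589.

[14] D. Velleman. $\omega$-morasses, and a weak form of Martin's axiom provable in ZFC. *Trans. Amer. Math. Soc.* 1984, 285, pp. 617–627.
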